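\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A short proof of the GCD theorem with moving targets]{A short proof of the
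greatest common divisor theorem with moving targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grieve and Wang bounded the greatest common divisor of two coprime polynomials with
slowly growing coefficients, evaluated at $S$-units. We give a short proof of their
theorem from the classical Subspace Theorem. The linear forms we use are monomial
multiples of the two polynomials. Their product can be written down exactly, and it
controls the places inside and outside $S$ at once.
\end{abstract}

\maketitle

\section{Introduction}

The following theorem of Levin extends to any number of variables the estimates of
Bugeaud--Corvaja--Zannier \cite{BCZ} and Corvaja--Zannier \cite{CZ}.

\begin{theorem}[{\cite[Theorem 1.1]{Levin}}]\label{levin}
Suppose that $f,g\in\overline{\QQ}[x_1,\dots,x_n]$ are nonconstant and coprime, and that
one of them has a nonzero constant term. Given $\epsilon>0$ and a finitely generated
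subgroup $\Gamma$ of $\Gm^n(\overline{\QQ})$, the points $\uu\in\Gamma$ violating
$\log\gcd(f(\uu),g(\uu))<\epsilon\max_i h(u_i)$ lie in finitely many translates of proper
algebraic subgroups.
\end{theorem}

Here, for $a,b$ in a number field $\kk$ with set of places $M_\kk$,
\[
\log\gcd(a,b):=-\sum_{v\in M_\kk}\log^-\max\{|a|_v,|b|_v\},
\qquad \log^-:=\min\{0,\log\}.
\]
Grieve and Wang allowed $f$ and $g$ to move with the point. Our purpose is to give a
simpler proof of their result, which we now state. We write $h(f)$ for the largest height
of a coefficient of $f$. A function on an infinite set $\Lambda$ is $\oo(T)$ if, for each
$\eta>0$, its absolute value is at most $\eta T$ outside a finite subset of $\Lambda$.

\begin{theorem}[{\cite[Theorem 1.2]{GW}}]\label{main}
Let $S\subset M_\kk$ be finite and contain the archimedean places. For each $\alpha$ in an
infinite set $\Lambda$, let $\uu(\alpha)\in(\mathcal O_{\kk,S}^\times)^n$, and let
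$f_\alpha,g_\alpha\in\kk[x_1,\dots,x_n]$ be coprime polynomials whose degrees are positive
and independent of $\alpha$. Put $T(\alpha):=\max_i h(u_i(\alpha))$, and suppose that
\begin{equation}\label{slow}
1+h(f_\alpha)+h(g_\alpha)=\oo(T(\alpha)).
\end{equation}
Suppose also that, for each $\alpha$, one of $f_\alpha,g_\alpha$ has a nonzero constant
term. Then for each $\epsilon>0$ at least one of the following holds.
\begin{enumerate}
\item[(i)] For all $\alpha$ in an infinite subset of $\Lambda$,
\[
\log\gcd\bigl(f_\alpha(\uu(\alpha)),g_\alpha(\uu(\alpha))\bigr)<\epsilon T(\alpha).
\]
\item[(ii)] There are a finite union $Z$ of proper algebraic subgroups of $\Gm^n$ and
points $\mathbf c(\alpha)\in\Gm^n(\kk)$ of height $\oo(T(\alpha))$ such that
$\uu(\alpha)\in\mathbf c(\alpha)Z$ for every $\alpha\in\Lambda$.
\end{enumerate}
\end{theorem}

The proof gives an explicit $Z$, depending only on $n$, $\epsilon$ and the degrees. In
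\cite{GW} the translation in (ii) is recorded by a scalar, the value of a character at
$\uu(\alpha)$; we obtain that form too. Condition \eqref{slow} spells out two conventions
used in the proof in \cite{GW}: the coefficients themselves have small height, and
constants are $\oo(T)$. The next example shows that both are necessary.

\begin{example}
Take $\kk=\QQ$ and $\Lambda=\mathbb N$. The polynomials $5^\alpha(x_1-1)$ and
$5^\alpha(x_2-1)$ have projective height zero, yet at $\uu(\alpha)=(2^\alpha,3^\alpha)$
both (i) and (ii) fail for small $\epsilon$. They also fail for $x_1+1$ and $x_2+1$, whose
coefficients have height zero, at the constant point $\uu(\alpha)=(2,5)$.
\end{example}

The proof in \cite{GW} adapts that of Levin and has two halves. To bound the contribution
from outside $S$, one works over a field of moving functions, computes the Hilbert
function of the ideal $(f,g)$, constructs inductively at each place of $S$ a minimal
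monomial basis of the quotient, and reduces the other monomials against it. The resulting
linear forms go into the moving Subspace Theorem of Ru and Vojta \cite{RV}. A second
application of that theorem bounds the contribution from $S$. For fixed polynomials, Xiao
\cite{Xiao} extended Levin's two-part argument to almost units, and Wang and Yasufuku
\cite{WY} gave a different proof of a geometric form of Theorem \ref{levin}, by applying a
later inequality of Ru and Vojta on a blowup.

Like Levin, we work with the space of polynomials $Pf+Qg$ with $\deg P,\deg Q\leq m$. The
simplification is that we choose its bases among the obvious generators. Suppose for the
moment that $f$ and $g$ are fixed, and let $d$ be the larger of their degrees. Let $N$ and
$N'$ be the numbers of monomials of degree at most $m$ and at most $m-d$. At a place $v$,
let $\xx^\bb$ be the monomial of $f$ that is largest at $\uu$. Take all $N$ multiples
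$\xx^\ii f$, and take the $N-N'$ multiples $\xx^\jj g$ for which $\xx^\jj$ is not $\xx^\bb$
times a monomial of degree at most $m-d$. These form a basis. Up to an $S$-unit independent
of $v$, the product of their values at $\uu$ is
\begin{equation}\label{idea}
\bigl(f(\uu)/\uu^\bb\bigr)^{N}\,\bigl(g(\uu)\,\uu^\bb\bigr)^{N-N'}.
\end{equation}
The first factor is bounded at $v$, and it records any cancellation in $f(\uu)$. The second
is negligible because $N'/N\to1$. Outside $S$, every one of the values is divisible by the
greatest common divisor. So a single inequality bounds both contributions, with no use of
the quotient by $(f,g)$, its Hilbert function or its monomial bases.

We do not use the moving Subspace Theorem either. From its proof we borrow two elementary
devices: coherent index sets \cite[Section 1]{RV}, and Steinmetz's trick \cite{St} of
multiplying by products of the coefficients. Lemma \ref{unit} is a form of
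\cite[Lemma 3.3]{GW}, and we prove it by the standard argument for unit equations
\cite{Ev}. Singling out the dominant monomial of $f$ is familiar from the same circle of
ideas; see \cite[Proposition 1]{CZ}.

Section \ref{prelim} fixes notation and recalls the Subspace Theorem. Theorem \ref{main}
is proved in Section \ref{proof}.

\section{Preliminaries}\label{prelim}

\subsection{Heights and the Subspace Theorem}
Absolute values are normalized as in \cite{GW}, so that the product formula holds. Put
$\log^+:=\max\{0,\log\}$. For $c\in\kk$ and $0\neq\zz\in\kk^r$, put
\[
h(c):=\sum_{v\in M_\kk}\log^+|c|_v,\qquad \|\zz\|_v:=\max_j|z_j|_v,\qquad
h(\zz):=\sum_{v\in M_\kk}\log\|\zz\|_v.
\]
Then $\bigl|\log|c|_v\bigr|\leq h(c)$ for $c\neq0$, and $\sum_{v\in S}\log|w|_v=0$ for every
$S$-unit $w$. We write $\supp f$ for the set of exponents of the monomials occurring in
$f$, and
\[
E_m:=\{\ii\in\ZZ_{\geq0}^n: i_1+\dots+i_n\leq m\}.
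\]

Our only input from Diophantine approximation is the theorem of Schmidt and Schlickewei.

\begin{theorem}[{Subspace Theorem, \cite[Theorem 7.2.2]{BG}}]\label{sst}
For each $v\in S$, let $L_{v,1},\dots,L_{v,r}$ be linearly independent linear forms in $r$
variables over $\kk$. Let $\eta>0$. For all $\zz\in\kk^r$ outside finitely many proper
linear subspaces,
\[
\sum_{v\in S}\sum_{j=1}^r\log\frac{\|\zz\|_v}{|L_{v,j}(\zz)|_v}
\leq(r+\eta)h(\zz)+\mathrm O(1).
\]
\end{theorem}

For $r=1$ this is trivial. By the definition of $h(\zz)$, the inequality is the same as
\begin{equation}\label{sst2}
\sum_{v\in S}\sum_{j=1}^r\log|L_{v,j}(\zz)|_v+r\sum_{v\notin S}\log\|\zz\|_v
\geq-\eta h(\zz)-\mathrm O(1).
\end{equation}

\subsection{Coherent index sets}\label{coherent}
Let $\uu(\alpha),f_\alpha,g_\alpha$ satisfy \eqref{slow}. View the coefficients of
$f_\alpha$ and $g_\alpha$ as functions $c_1,\dots,c_q\colon\Lambda\to\kk$. To each infinite
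$A\subseteq\Lambda$ attach the ideal of polynomial relations over $\kk$ that
$c_1,\dots,c_q,u_1,\dots,u_n$ satisfy on $A$. Polynomial rings are Noetherian, so we can
choose $A$ whose ideal is maximal among these. A relation that holds on an infinite subset
of $A$ then holds on all of $A$.

Consider the algebras of $\kk$-valued functions on $A$
\[
\cC:=\kk[c_1,\dots,c_q]\ \subseteq\ \cR:=\cC[u_1,\dots,u_n].
\]
By the choice of $A$, \emph{a nonzero element of $\cR$ has only finitely many zeros}. Hence
$\cR$ is a domain, and it does not change when $A$ is replaced by an infinite subset. By
\eqref{slow}, the values of an element of $\cC$ have height $\oo(T)$, and those of an
element of $\cR$ have height $\mathrm O(T)$.

From now on we regard $f,g$ as elements of $\cC[\xx]$ and usually omit $\alpha$.
Inequalities are asserted for all but finitely many $\alpha\in A$. In this setting the
Subspace Theorem has no exceptional set.

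\begin{proposition}\label{ineq}
Let $Y$ be a finite set of nonzero elements of $\cR$, spanning a $\kk$-vector space of
dimension $r\geq1$. For each $v\in S$, let $B_v\subseteq Y$ be a basis of this space. Then
\[
\sum_{v\in S}\sum_{y\in B_v}\log|y|_v+r\sum_{v\notin S}\log\max_{y\in Y}|y|_v\geq-\oo(T).
\]
\end{proposition}

\begin{proof}
Fix a basis $\zz=(z_1,\dots,z_r)$ taken from $Y$. The elements of $B_v$ are linearly
independent linear forms in $\zz$, with constant coefficients. A nonzero linear form in
$\zz$ is a nonzero element of $\cR$, so each proper subspace of $\kk^r$ contains
$\zz(\alpha)$ for only finitely many $\alpha$. Now apply \eqref{sst2}, noting that
$h(\zz)=\mathrm O(T)$ and that $\eta>0$ is arbitrary.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Reduction to one key theorem}
Put $d:=\max\{\deg f_\alpha,\deg g_\alpha\}$. For an integer $m\geq d$, define
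\[
\mu_m(\alpha):=\min\bigl\{h(\uu(\alpha)^\bt):\bt\in\ZZ^n,\ 0<\max_i|t_i|\leq m+d\bigr\}.
\]

\begin{theorem}\label{key}
Assume the hypotheses of Theorem \ref{main}, except the one on constant terms. Suppose that
$\mu_m\geq\delta T$ on $\Lambda$ for some $m\geq d$ and $\delta>0$. Then, on an infinite
subset of $\Lambda$, we have $f(\uu)g(\uu)\neq0$ and
\begin{equation}\label{keyineq}
\sum_{v\in S}\log\frac{\max_{\ii\in\supp f_\alpha}|\uu^\ii|_v}{|f(\uu)|_v}
-\sum_{v\notin S}\log^-\max\{|f(\uu)|_v,|g(\uu)|_v\}<\frac{4n^2d^2}{m}\,T.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{key}]
Fix $m\geq d$ with $4n^2d^2/m<\epsilon$.

Suppose first that $\mu_m=\oo(T)$. For each of the finitely many primitive $\bt\in\ZZ^n$
with $\max_i|t_i|\leq m+d$, fix $\mathbf p\in\ZZ^n$ with $\mathbf p\cdot\bt=1$. Let $Z$ be
the union of the subgroups $\xx^\bt=1$. Given $\alpha$, the minimum $\mu_m(\alpha)$ is
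attained at one of these $\bt$. The scalar $c=\uu(\alpha)^\bt$ has height $\mu_m(\alpha)$,
and the point $\mathbf c(\alpha)=(c^{p_1},\dots,c^{p_n})$ has height
$\mathrm O(\mu_m(\alpha))$. Since $\mathbf c(\alpha)^\bt=\uu(\alpha)^\bt$, we have
$\uu(\alpha)\in\mathbf c(\alpha)Z$. This is (ii).

Otherwise $\mu_m\geq\delta T$ on an infinite set, for some $\delta>0$. After shrinking this
set and possibly exchanging $f$ and $g$, we may assume that $0\in\supp f_\alpha$ throughout.
Apply Theorem \ref{key} to this set. For $v\in S$, the summand in \eqref{keyineq} is at
least $-\oo(T)$, by the triangle inequality and \eqref{slow}. It is also at least
$-\log|f(\uu)|_v$, because $0\in\supp f_\alpha$. It is therefore at least
\[
-\log^-|f(\uu)|_v-\oo(T)\geq-\log^-\max\{|f(\uu)|_v,|g(\uu)|_v\}-\oo(T).
\]
So the left side of \eqref{keyineq} is at least $\log\gcd(f(\uu),g(\uu))-\oo(T)$, and (i)
follows.
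\end{proof}

\begin{remark}
The same deduction gives each half of the argument of Grieve and Wang separately. Dropping
the sum over $S$, which is at least $-\oo(T)$, gives \cite[Theorem 3.1]{GW}. That is the
statement they apply to linear recurrences. Taking $g=x_1$ gives \cite[Theorem 3.2]{GW}.
\end{remark}

\subsection{Two lemmas}
For the rest of the paper we assume the hypotheses of Theorem \ref{key}, and we take $A$,
$\cC$ and $\cR$ as in Section \ref{coherent}.

\begin{lemma}\label{unit}
If $P\in\cC[\xx]$ is nonzero and $\deg P\leq m+d$, then $P(\uu)\neq0$ in $\cR$.
\end{lemma}

\begin{proof}
Let $P=\sum_{\ii\in I}p_\ii\xx^\ii$ be a counterexample with the fewest terms, and put
$y_\ii=p_\ii\uu^\ii$. Then $\#I\geq2$. The $y_\ii$ sum to zero, and by minimality any
$\#I-1$ of them are linearly independent over $\kk$. So omitting any one leaves a basis of
their span.

Shrink $A$ so that, for each $v\in S$, a fixed $\ii_v\in I$ maximizes $|\uu^\ii|_v$ over
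$I$. Apply Proposition \ref{ineq} with $Y=\{y_\ii:\ii\in I\}$ and
$B_v=Y\setminus\{y_{\ii_v}\}$. The $p_\ii$ have height $\oo(T)$ and the $\uu^\ii$ are
$S$-units. Hence the sum over $S$ equals $-\sum_{v\in S}\log|\uu^{\ii_v}|_v+\oo(T)$, and the
sum outside $S$ is at most $\oo(T)$. For distinct $\ii,\jj\in I$ we obtain
\[
\delta T\leq h(\uu^{\ii-\jj})=\sum_{v\in S}\log\max\{|\uu^\ii|_v,|\uu^\jj|_v\}
\leq\sum_{v\in S}\log|\uu^{\ii_v}|_v\leq\oo(T),
\]
which is impossible.
\end{proof}

For $v\in S$ and $\alpha\in A$, order $\ZZ^n$ by the size of $|\uu(\alpha)^\ii|_v$, breaking
ties lexicographically. This total order is invariant under translation, so largest
exponents add when polynomials are multiplied. Let $\bb_v$ be the largest element of
$\supp f_\alpha$. Shrink $A$ so that no $\bb_v$ depends on $\alpha$. Since
$\bb_v\in E_d$, the set $\bb_v+E_{m-d}$ is contained in $E_m$. Put
\[
J_v:=E_m\setminus(\bb_v+E_{m-d}).
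\]

\begin{lemma}\label{indep}
Let $v\in S$, and let $P,Q\in\cC[\xx]$ satisfy $\supp P\subseteq E_m$ and
$\supp Q\subseteq J_v$. If $P(\uu)f(\uu)+Q(\uu)g(\uu)=0$, then $P=Q=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{unit}, $Pf+Qg=0$. Evaluate the coefficients at any $\alpha\in A$. As
$f_\alpha$ and $g_\alpha$ are coprime, $P_\alpha=-Dg_\alpha$ and $Q_\alpha=Df_\alpha$ for
some $D\in\kk[\xx]$. If $D\neq0$, then $\deg D\leq m-d$, so the largest exponent of
$Q_\alpha$ lies in $\bb_v+E_{m-d}$, contrary to assumption. Thus $P_\alpha=Q_\alpha=0$ for
every $\alpha\in A$.
\end{proof}

\subsection{Proof of the key theorem}

\begin{proof}[Proof of Theorem \ref{key}]
Put $N=\#E_m$ and $N'=\#E_{m-d}$. Then
\begin{equation}\label{count}
\frac{N'}{N}=\prod_{i=1}^n\Bigl(1-\frac d{m+i}\Bigr)\geq1-\frac{nd}{m+1}.
\end{equation}
Let $U_\ell\subseteq\cC$ be the $\kk$-span of the products of at most $\ell$ factors from
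$c_1,\dots,c_q$. Since $1\leq\dim U_\ell\leq(\ell+1)^q$, these dimensions cannot grow
exponentially. So we can fix $\ell\geq1$ for which $a:=\dim U_\ell$ and
$a':=\dim U_{\ell-1}$ satisfy $a-a'\leq a/m^2$. Let $e_1,\dots,e_a$ be a basis of $U_\ell$.

\smallskip
\emph{The bases.}
By Lemma \ref{unit}, $f(\uu)$ and $g(\uu)$ are nonzero. Let $Y$ consist of the nonzero
functions
\[
e_s\uu^\ii f(\uu),\qquad e_s\uu^\ii g(\uu)\qquad(1\leq s\leq a,\ \ii\in E_m),
\]
and let $r$ be the dimension of their span. This span is the image of the map
\[
(P,Q)\mapsto P(\uu)f(\uu)+Q(\uu)g(\uu),
\]
where $P,Q$ have degree at most $m$ and coefficients in $U_\ell$. The kernel contains
$(-Dg,Df)$ for every $D$ of degree at most $m-d$ with coefficients in $U_{\ell-1}$. Hence
$r\leq2aN-a'N'$.

For $v\in S$, Lemma \ref{indep} shows that the $2aN-aN'$ functions
\begin{equation}\label{basis}
e_s\uu^\ii f(\uu)\quad(\ii\in E_m),\qquad e_s\uu^\jj g(\uu)\quad(\jj\in J_v),
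\qquad 1\leq s\leq a,
\end{equation}
are linearly independent over $\kk$. In particular $r\geq aN$. Complete \eqref{basis} to a
basis $B_v\subseteq Y$. This takes at most $(a-a')N'\leq aN/m^2$ further elements.

\smallskip
\emph{The places in $S$.}
As in \eqref{idea}, the product of the functions \eqref{basis} is
\begin{equation}\label{product}
(e_1\cdots e_a)^{2N-N'}\,w^a\,
\bigl(f(\uu)/\uu^{\bb_v}\bigr)^{aN}\,\bigl(g(\uu)\,\uu^{\bb_v}\bigr)^{a(N-N')},
\end{equation}
where
\[
w=\prod_{\ii\in E_m}\uu^{2\ii}\prod_{\jj\in E_{m-d}}\uu^{-\jj}.
\]
The $S$-unit $w$ does not depend on $v$, so $\sum_{v\in S}\log|w|_v=0$. Also
$\log|e_s|_v=\oo(T)$. Put $\lambda_v=\max_i\log^+|u_i|_v$, so that $\lambda_v\geq0$ and
$\sum_{v\in S}\lambda_v\leq nT$. By the triangle inequality,
\[
\log|g(\uu)\,\uu^{\bb_v}|_v\leq2d\lambda_v+\oo(T),\qquad
\log|y|_v\leq2m\lambda_v+\oo(T)\quad(y\in Y).
\]
Use the first bound in \eqref{product}, and the second for the further elements of $B_v$.
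Together with \eqref{count}, this gives
\begin{equation}\label{inside}
\frac1{aN}\sum_{v\in S}\sum_{y\in B_v}\log|y|_v
\leq-\sum_{v\in S}\log\frac{|\uu^{\bb_v}|_v}{|f(\uu)|_v}
+\Bigl(\frac{2nd^2}{m+1}+\frac2m\Bigr)nT+\oo(T).
\end{equation}

\smallskip
\emph{The places outside $S$.}
For $v\notin S$ we have $|u_i|_v=1$, so
$\log^+\max\{|f(\uu)|_v,|g(\uu)|_v\}\leq\sum_j\log^+|c_j|_v$. Therefore
\[
\log\max_{y\in Y}|y|_v\leq\log^-\max\{|f(\uu)|_v,|g(\uu)|_v\}
+\sum_{j=1}^q\log^+|c_j|_v+\sum_{s=1}^a\log^+|e_s|_v.
\]
Summed over $v\notin S$, the last two terms contribute $\oo(T)$. Since $r\geq aN$ and
$\log^-\leq0$, we get
\begin{equation}\label{outside}
\frac r{aN}\sum_{v\notin S}\log\max_{y\in Y}|y|_v
\leq\sum_{v\notin S}\log^-\max\{|f(\uu)|_v,|g(\uu)|_v\}+\oo(T).
\end{equation}

\smallskip
By Proposition \ref{ineq}, the left sides of \eqref{inside} and \eqref{outside} add up to
at least $-\oo(T)$. Since $|\uu^{\bb_v}|_v=\max_{\ii\in\supp f_\alpha}|\uu^\ii|_v$, the left
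side of \eqref{keyineq} is therefore at most
\[
\Bigl(\frac{2n^2d^2}{m+1}+\frac{2n}{m}\Bigr)T+\oo(T).
\]
This is less than $4n^2d^2T/m$ for all but finitely many $\alpha\in A$.
\end{proof}

\end{document}
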